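\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathbb T}
\newcommand{\Pf}{\mathbb P}
\newcommand{\Ef}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dd}{\Delta_{\mathrm{det}}}
\newcommand{\Dl}{\Delta_{\mathrm{loc}}}

\title{Sharp thresholds for locating adaptive shifts:\\ Ornstein--Uhlenbeck tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ornstein--Uhlenbeck (OU) tree models with shifts in the optimum are used to infer, from present-day species, where on a phylogeny the selective regime changed. Ho and An\'e (2013) asked whether such shifts can be located consistently. We answer this question for arbitrary ultrametric trees. With $n$ tips, a signal of $2\log n$ per shift is the sharp threshold for uniform detection. Above this threshold, penalized maximum likelihood locates a bounded number of shifts exactly as soon as the true configuration can be distinguished from each single competitor, and this condition is necessary. For an unrestricted number $k$ of shifts, searching among the competitors costs a signal of order $\log k$, which is unavoidable in general. For fixed effect sizes, the localization condition says that an explicit electrical resistance tends to zero. It fails on trees of bounded height whose nodes accumulate only near the tips, and it holds on growing Yule trees. For up to $n^{o(1)}$ shifts, on trees of bounded height and on Yule trees, the thresholds are attained in polynomial time with unknown covariance parameters, even when the selection strength has no consistent estimator.
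\end{abstract}

\section{Introduction and overview of main results}

\subsection{Motivation}
A central use of phylogenies is to find where in the past a group of species changed its way of life. In the standard model [Hansen (1997), Butler and King (2004)], a trait such as body size follows an OU process along the tree, and its optimum shifts on a few branches. Only present-day species are observed. Several widely used programs search the tree for the shifted branches.

It is not obvious that any such search can succeed. Ho and An\'e (2013) proved that on trees of bounded height even a constant optimum has no consistent estimator, and that the same can be true of the selection strength. They suggested that the power to detect a shift depends more on its size than on the number of species. They left open whether the location of shifts can be identified consistently as the tree grows. This paper answers that question.

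\subsection{Shifts under tree structured autocorrelation}
Let $\T$ be a rooted ultrametric tree with $n\ge3$ tips, height $T$ and positive branch lengths. Internal nodes have two or more children. Along each lineage the trait satisfies $dY_t=-\alpha(Y_t-\mu_t)\,dt+\sigma\,dB_t$, where the optimum $\mu_t$ is inherited and piecewise constant. Sister lineages are independent given their starting value.

Write $\one_e$ for the indicator of the tips below an edge $e$. A shift of size $\beta$ at age $u$ on $e$ adds $\beta(1-e^{-\alpha u})\one_e$ to the mean at the tips. The vector of observations is therefore
\begin{equation}\label{model}
Y=m+Z\one+\sum_e\sqrt{\ell_e}\,Z_e\one_e,\qquad \ell_e=\sigma^2\int_e e^{-2\alpha u}\,du .
\end{equation}
The integral is over the ages spanned by $e$, the $Z_e$ are independent standard normal, and $Z$ accounts for the root. The mean $m$ is a linear combination of the vectors $\one_e$ of the shifted edges. We allow $\alpha=0$ in \eqref{model}, which is Brownian motion with jumps on the shifted edges.

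Since the ancestral optimum is unknown, we work in $\Hs=\mathbb R^n/\mathbb R\one$, as in REML. This does not weaken our lower bounds: the ancestral optimum of an alternative can always be chosen so that its likelihood ratio depends only on $Y$ modulo constants. For a set $S$ of edges, put $V_S=\operatorname{span}\{\one_e:e\in S\}\subset\Hs$ and
\[
\En_S(g)=\min\Big\{\sum_{e=uv\notin S}\frac{(x_u-x_v)^2}{\ell_e}\ :\ x=g\text{ on the tips}\Big\},
\]
where $x$ ranges over functions on the nodes. We give $\Hs$ the norm $\|g\|^2=\En_\varnothing(g)$. This is the quotient norm of the map $(z_e)\mapsto\sum\sqrt{\ell_e}z_e\one_e$. Hence $\xi=Y-m$ is standard Gaussian in $\Hs$, and $\En_S(g)$ is the squared distance from $g$ to $V_S$. In particular, $\En_S(Y)$ is the residual sum of squares of the model with shifts on $S$. Likewise, $\En_S(m)$ is twice the Kullback--Leibler divergence from the truth to that model.

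Deleting $S$ partitions the tips into \emph{regimes}, and $V_S$ consists of the vectors that are constant on each regime. Only this partition can be identified [Ho and An\'e (2014), Bastide, Mariadassou and Robin (2017)]. We represent it by the largest edge set that induces it. Thus $S$ is a \emph{configuration} if it contains every edge $e$ with $\one_e\in V_S$. Equivalently, every edge outside $S$ lies on a path between two tips of one regime. The \emph{number of shifts} is $k(S)=\dim V_S$, one less than the number of regimes. The clades below the edges of $S$ are nested or disjoint unions of regimes, so $|S|\le2k(S)$. The true configuration is $S^*$, with $m\in V_{S^*}$ and $k=k(S^*)$.

\subsection{Main results and link to change-point asymptotics}
Two signals govern the problem:
\[
\Dd=\min_{k(S)<k}\frac{\En_S(m)}{k-k(S)},\qquad
\Dl=\min_{S\not\supseteq S^*}\frac{\En_S(m)+|k(S)-k|\log n}{|S^*\setminus S|}.
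\]
The minima are over configurations, with $\min\varnothing=\infty$. The first is the loss of fit per omitted shift, and the second is the loss per misplaced edge. For bounded $k$, the condition $\Dl\to\infty$ only says that the distance from $m$ to every other configuration with $k$ shifts diverges.

In Section~\ref{sec2} we prove that penalized likelihood recovers $S^*$, on every tree and without knowing $k$, when
\[
\Dd\ge(2+\eps)\log n\qquad\text{and}\qquad\Dl-C\log(k+1)\to\infty .
\]
The constant $2$ is sharp for detection on every tree. The second condition is necessary when $k$ is bounded, and its order is optimal when $k$ grows. We then express it in terms of the geometry of the tree. Section~\ref{sec3} treats unknown $(\alpha,\sigma^2)$ and gives a polynomial-time algorithm.

For change-points in a sequence of independent observations, it is known that detection is a global problem while localization is a local one, with a cost of $\log k$ [Cho and Kirch (2022), Verzelen et al.\ (2023)]. We find the same separation on trees. The arguments for sequences use the linear order and the independence of disjoint segments. Here the shifts lie at unobserved points, a regime can have many neighbors, and a good competitor may move several shifts at once. Our main tool is a bound on the metric entropy of all the competitors that holds uniformly over trees.

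\subsection{Other work on shift detection and subset selection}
An\'e (2008) showed that the size of a shift at a known location need not be consistently estimable. Shifts at unknown locations are sought by stepwise selection [Ingram and Mahler (2013), Ho and An\'e (2014)], Bayesian sampling [Uyeda and Harmon (2014)], the lasso [Khabbazian et al.\ (2016)] and ensembles [Zhang, Kenney and Ho (2024)]. The closest theoretical work is Bastide, Mariadassou and Robin (2017). They count the identifiable configurations, fit them by EM, and prove an oracle inequality for the mean vector when $\alpha$ is known. We know of no earlier characterization of when the locations can be recovered.

Model \eqref{model} is a sparse regression with a highly collinear design. For general designs with known sparsity, Guo, Zhu and Fan (2020) show that best subset selection succeeds when a margin similar to $\Dl$ exceeds a multiple of $\log n$. Roy, Tewari and Zhu (2023) replace this logarithm by the entropies of residual signals and spurious projections, among models with a given intersection with the truth. We use the same decomposition. Bounding such entropies on an arbitrary tree, with an unknown number of shifts, is the main work below. Electrical networks were applied to the OU tree model, for a constant optimum, by An\'e, Ho and Roch (2017).

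\section{Locating shifts under hierarchical autocorrelation}\label{sec2}

In this section $\alpha$ and $\sigma^2$ are known. Asymptotic statements concern arbitrary sequences of trees and parameters with $n\to\infty$. An estimator is \emph{consistent} if $\Pf(\hat S=S^*)\to1$. We say that $S^*$ \emph{cannot be identified} if, along a subsequence, there are a configuration $S'\ne S^*$ with at most $k$ shifts and a mean $m'\in V_{S'}$ such that $\|m-m'\|$ is bounded. The two laws are then contiguous, so no estimator is consistent under both. This is the analogue of nonmicroergodicity for a discrete parameter.

\subsection{Consistency of penalized likelihood}
A \emph{$\lambda$-fit} is any configuration $\hat S$ that minimizes $\En_S(Y)+\lambda k(S)$ up to an additive error of $1$. Counting two parameters per shift, AIC corresponds to $\lambda=4$ and BIC to $\lambda=2\log n$.

\begin{theorem}\label{upper}
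Let $0<\eps<1$ and $\lambda=(2+\eps/2)\log n$. There is a constant $C$, depending only on $\eps$, such that the following holds on every ultrametric tree and for every $k$. If $\Dd\ge(2+\eps)\log n$, then any $\lambda$-fit satisfies
\[
\Pf(\hat S\ne S^*)\le3(k+1)e^{-\Dl/C}+3n^{-1/C},\qquad
\Pf\big(k(\hat S)\ne k\big)\le3(k+1)^{2k}n^{-1/C}.
\]
\end{theorem}

The theorem follows from an inequality that needs no assumption on the signal. We state it for slightly misspecified noise, for use in Section~\ref{sec3}. The present case is $\kappa=1$, $d=0$ and $K=k$.

\begin{proposition}\label{main}
Let $0<\eps<1$ and $\kappa\ge1$. There are $c,C>0$, depending only on $(\eps,\kappa)$, with the following property. Let $Y=m+\xi$, where $\xi$ is centered Gaussian in $\Hs$. Suppose that its covariance has all eigenvalues at most $\kappa$, and at most $d$ of them above $1$. Let $K\ge k$, $d\le\min\{(K+1)\log^4n,\,n^c\}$ and $\lambda\ge(2+\eps)\log n$. Then for each $\nu\ge1$, with probability at least $1-e^{-\nu}$, every $\lambda$-fit satisfies
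\begin{equation}\label{oracle}
(1-\eps)\,\En_{\hat S}(m)+\lambda\big(k(\hat S)-k\big)\le C\big(|S^*\setminus\hat S|\log(K+1)+\nu\big).
\end{equation}
\end{proposition}

The right side of \eqref{oracle} does not depend on the tree or on $n$. To obtain it, we split the edges of a competitor into a \emph{core}, whose edges each help to fit $m$, and \emph{free} edges, which do not. A free edge costs $\log n$ in entropy, and the penalty pays for it. A core edge can help only if current flows to it from a true shift. Following this current, we show that the entropy of the core does not depend on $n$. The entropy bound is in Appendix~\ref{appA}, and the proposition is proved in Appendix~\ref{appB2}.

\begin{proof}[Proof of Theorem~\ref{upper}]
Apply Proposition~\ref{main} with $\eps/20$ in place of $\eps$. If $k(\hat S)<k$, the assumption on $\Dd$ gives $\lambda(k-k(\hat S))\le(1-\eps/6)\En_{\hat S}(m)$. So in all cases \eqref{oracle} implies, with a new constant,
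\begin{equation}\label{oracle2}
\En_{\hat S}(m)+|k(\hat S)-k|\log n\le C\big(|S^*\setminus\hat S|\log(K+1)+\nu\big).
\end{equation}
If $\hat S\not\supseteq S^*$, this forces $\nu\ge\Dl/C-\log(K+1)$. If $\hat S\supsetneq S^*$, it forces $\nu\ge(\log n)/C$. Take $K=k$ and let $\nu$ increase to the smaller of these two numbers. This gives the first bound, which is trivial when that number is at most $1$. The second bound follows in the same way from $|S^*|\le2k$.
\end{proof}

\subsection{Sharpness of the two conditions}

\begin{theorem}\label{lower}
\leavevmode
\begin{enumerate}
\item[(a)] Let $0<\eps<1$ and $k\le n/2$. On any sequence of trees, there are means $m_i$, each in a configuration with one more shift than $S^*$, such that $\En_{S^*}(m_i)=(2-\eps)\log n$ and the following holds. For every test of $m$ against $\{m_i\}$, the sum of the type I error and the average type II error tends to $1$.
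\item[(b)] If $k$ is bounded and $\Dl\not\to\infty$, then $S^*$ cannot be identified.
\item[(c)] Let $k\to\infty$, with $n\ge4k$ even. There are trees, each carrying $k$ means with $k$ shifts, such that $\Dd$ is as large as desired, $\Dl\ge\frac15\log k$, and the average probability that any estimator finds the true configuration tends to $0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appB2}. It also shows that any penalty $\lambda\le(2-\eps)\log n$ is inconsistent on every sequence of trees when $k\le n/2$. For $k=0$, the alternatives in (a) have one shift and $\Dd=(2-\eps)\log n$. Theorem~\ref{upper} and part (b) give an exact criterion.

\begin{corollary}\label{iff}
Let $k$ be bounded and $\Dd\ge(2+\eps)\log n$. If $\Dl\to\infty$, the fit of Theorem~\ref{upper} is consistent. Otherwise $S^*$ cannot be identified.
\end{corollary}

\subsection{A geometric criterion for fixed effect sizes}
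View $\ell_e$ as the resistance of the edge $e$. A \emph{port} is an endpoint $u$ of an edge of $S^*$ whose component in $\T\setminus S^*$ contains tips. If $u$ is not a tip, at least two branches leave $u$ within this component. Delete the one with the largest conductance to the tips, and let $R_u^-$ be the effective resistance from $u$ to the remaining tips of the component. Put $R_u^-=0$ for a tip, and define
\[
\rho=\sum_{e\in S^*}\ell_e+\sum_{\text{ports }u}R_u^- .
\]
An effective resistance is the error variance of the best linear unbiased reconstruction of an ancestral state, on the scale of \eqref{model}. So $\rho$ is small when the shifted edges add little variance and each of their ports can be reconstructed from two separate directions.

\begin{theorem}\label{geom}
Let $k\ge1$. Let $\delta$ and $D$ be the smallest and largest absolute differences between the values of $m$ on two distinct regimes. Then
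\[
\frac{\delta^2}{132k^2\rho}\le\min_{S\ne S^*,\ k(S)\le k}\En_S(m)\le\frac{6kD^2}{\rho},
\]
where the minimum is over configurations.
\end{theorem}

The proof is in Appendix~\ref{appB2}. Suppose that $k$ is bounded and that $\delta$ and $D$ stay away from $0$ and $\infty$. If $\rho\not\to0$, then $S^*$ cannot be identified. If $\rho\to0$, then $\Dl\to\infty$, and the shifts are located consistently once they exceed the detection threshold. That threshold is exceeded whenever $\rho\log n\to0$. Two standard asymptotic frameworks fall on opposite sides.

\begin{corollary}\label{examples}
Fix $\alpha>0$, $\sigma^2$, and a finite nonempty set of shifts with distinct optima.
\begin{enumerate}
\item[(a)] Consider nested trees of bounded height for which $0$ is the only limit point of the node ages. If the shifts lie at fixed points of positive age, then $S^*$ cannot be identified.
\item[(b)] Consider a Yule tree observed just before it acquires its $(n+1)$st lineage, with the shifts at fixed points. Then almost surely $\rho=O(n^{-c})$ for some $c>0$, and the fit of Theorem~\ref{upper} is consistent.
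\end{enumerate}
\end{corollary}

\begin{proof}
(a) Only finitely many nodes exceed any positive age. So the resistance of a shifted edge is bounded below, while $D$ is bounded.

(b) With birth rate $b$, almost surely $T\sim(\log n)/b$. For large $n$ the set $S^*$ is fixed, its edges have $\ell_e=O(e^{-2\alpha T})$, and the regime means approach the optima. Each branch at a port, within its component, contains a whole Yule subtree without shifts. That subtree has $N\asymp e^{bT/2}$ lineages at age $T/2$. Split a unit flow equally among these lineages and continue each to one tip. With $\gamma=\sigma^2/(2\alpha)$, the energy of this flow is at most $\gamma(2e^{-\alpha T}+1/N)$, which bounds the resistance of the branch.
\end{proof}

\section{Unknown covariance parameters and computation}\label{sec3}

\subsection{The thresholds with unknown $\alpha$ and $\sigma^2$}
We need no prior information on $\sigma^2$, and only rough information on $\alpha$:
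\begin{enumerate}
\item[(U)] There are a known constant $\Lambda$ and an estimator $\tilde\alpha$ such that $\Pf(T|\tilde\alpha-\alpha|\le\Lambda)\to1$.
\end{enumerate}
If the height is bounded and $\alpha$ has a known upper bound, (U) holds with $\tilde\alpha=0$. This covers the trees on which $\alpha$ is not microergodic [Ho and An\'e (2013), Theorem 2.7].

\begin{theorem}\label{unknown}
Assume \textup{(U)}, and let $K\ge\max(k,1)$ be a known bound with $\log K=o(\log n)$. For each $0<\eps<1$, there is an estimator that does not use $\alpha$, $\sigma^2$ or $k$ and that is consistent whenever
\[
\Dd\ge(2+\eps)\log n\qquad\text{and}\qquad\Dl/\log(K+1)\to\infty .
\]
\end{theorem}

The signals here are those of the true parameters. We cannot simply plug in an estimate of $\alpha$, since none may be consistent. Instead we try finitely many values. For each, we take the variance large enough to dominate the noise outside a space of small dimension, which prevents overfitting. We then keep the fit with the most shifts. Appendix~\ref{appB3} gives the details and proves the next lemma, which provides (U) on tall trees.

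\begin{lemma}\label{pilot}
Suppose that $\alpha\le\bar\alpha$ for a known constant $\bar\alpha$, that $T=o(\sqrt n)$ and that $k=O(\sqrt n)$. Suppose that for fixed $0<b_1<b_1'<b_2<b_2'$, each interval $(b_i,b_i')$ contains the ages of at least a fixed positive multiple of $n$ nodes. Then \textup{(U)} holds.
\end{lemma}

This condition on node ages is due to An\'e, Ho and Roch (2017), who verify it for the Yule process. So the shifts in Corollary~\ref{examples}(b) can also be located when the covariance parameters are unknown.

\subsection{A polynomial-time algorithm}
Minimizing the penalized criterion amounts to minimizing
\[
\Psi(x)=\sum_{e=uv}\min\{(x_u-x_v)^2/\ell_e,\ \lambda\}
\]
over functions $x$ that equal $Y$ on the tips. This is the truncated quadratic energy of Blake and Zisserman (1987). Over a finite set of node values, it is minimized by the recursion of Sankoff (1975). Appendix~\ref{appB3} shows that polynomially many values suffice.

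\begin{theorem}\label{algo}
For $\lambda\ge1$, a $\lambda$-fit can be computed with a number of arithmetic operations and square roots that is polynomial in $n$ and $\lambda$, whatever the data and the branch lengths.
\end{theorem}

The estimator of Theorem~\ref{unknown} uses a bounded number of such fits and of eigendecompositions.

\section{Discussion}
Shifts can be located consistently, but adding species does not suffice. On a tree of bounded height whose nodes accumulate only near the tips, fixed shifts cannot be located, which supports the suggestion of Ho and An\'e (2013). What helps is to lower $\rho$, by sampling lineages that separate close to both ends of a shifted edge. Once a bounded number of shifts exceed the detection threshold, the number of other branches plays no further role.

The results have limits. The threshold $2\log n$ is sharp uniformly over locations, and prior knowledge of the candidate branches could lower it. Exact recovery requires all shifts to be detectable. For growing $k$, the order $\log k$ is optimal in the worst case, but its constant is not determined. The polynomial in Theorem~\ref{algo} has high degree, and no attempt was made to reduce it.

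The general theorems of Section~\ref{sec2} use only that the $\ell_e$ are positive and ultrametric. They therefore allow measurement error of known common variance. Fossil tips, errors in the tree, and shifts in $\alpha$ or $\sigma^2$ remain to be treated.

\appendix
\section{Metric entropy of the competing configurations}\label{appA}

Distances in the tree are measured with $\ell$. We use standard facts on electrical networks [Lyons and Peres (2016), Chapter 2]: the series and parallel laws, Rayleigh monotonicity, the Dirichlet and Thomson principles, and subadditivity of the conductance from a node to a union of sets. By Cauchy--Schwarz, a potential of energy $\En$ varies by at most $\sqrt{\En l}$ along a path of length $l$. Eliminating the internal nodes by star--mesh transformations gives, for any edge set $A$,
\begin{equation}\label{laplace}
\En_A(g)=\sum_{i<j}\omega_{ij}(g_i-g_j)^2,\qquad\omega_{ij}\ge0,
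\end{equation}
where $\omega_{ij}=0$ for tips separated by $A$. We write $N(\mathcal G,\tau)$ for the number of balls of radius $\tau$ needed to cover $\mathcal G$.

\subsection{Core edges and free edges}
Fix $A\subset S^*$, and put $S^\circ=S^*\setminus A$, $r=|S^\circ|$ and $G=\T\setminus A$. A set $S$ of edges outside $S^*$ is \emph{admissible} if the vectors $\one_f$, $f\in S$, are linearly independent modulo $V_A$. Let $P_S$ be the orthogonal projection on $W_S=V_{A\cup S}\ominus V_A$. Let $m_S$ be the residual of $m$ after projection on $V_{A\cup S}$.

Delete edges from $S$ one at a time, by some fixed rule, as long as a deletion increases $\|m_S\|^2$ by at most $1$. The remaining set $S_1$ is the \emph{core} of $S$, and $F=S\setminus S_1$ is its \emph{free part}. The set $S_1$ is its own core, and
\begin{equation}\label{free}
m_{S_1}-m_S\in W_S,\qquad\|m_{S_1}-m_S\|^2=\|m_{S_1}\|^2-\|m_S\|^2\le|F|.
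\end{equation}
Let $\mathcal S(F,s,w)$ be the family of admissible sets of size $s$ with free part $F$ and $\|m_{S_1}\|^2+1\le w$. Put $p=r+s+2$. Put $L=1$ if $F=\varnothing$, and $L=\log n$ otherwise.

\begin{lemma}\label{entropy}
Let $\mathcal G$ be the union of the unit balls of $W_S$ over $S\in\mathcal S(F,s,w)$, together with the vectors $m_S/\sqrt w$ if $F=\varnothing$. Then, with an absolute constant $C$,
\[
\log N(\mathcal G,\tau)\le Cp\log(pwL/\tau),\qquad0<\tau\le1 .
\]
\end{lemma}

\subsection{Paths to the core edges}
If $f=vv'$ belongs to an admissible set $S$, both endpoints are connected to tips in $G\setminus S$. Indeed, the edges bounding a component without tips are linearly dependent. Let $R(v,S)$ be the resistance from $v$ to the tips in $G\setminus S$. The squared distance from $\one_f$ to $V_{A\cup S\setminus\{f\}}$ is
\[
I(f,S)=\frac1{R(v,S)+\ell_f+R(v',S)} .
\]

A \emph{branch} at a node $u$ is the part of $G$ reached from $u$ through one incident edge. Its conductance is the effective conductance from $u$ to its tips, or $0$ if it has none. It is \emph{clean} if it contains no edge of $S\cup S^\circ$.

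Consider a directed path with edges $e_0,\dots,e_q$, and let $u_i$ be the node between $e_{i-1}$ and $e_i$. Let $R_i$ be the resistance of the branch at $u_i$ through $e_i$. The \emph{side branches} at $u_i$ are those through neither $e_{i-1}$ nor $e_i$. Let $c_i$ be their total conductance, and put $h_i=1/(1+c_iR_i)$. Thus $h_i$ is the fraction of a current entering $u_i$ that continues along the path when the tips are grounded. The numbers $R_i,c_i,h_i$ are computed in $G$ and do not depend on $S$.

\begin{lemma}\label{paths}
Let $M=e^{12}p^2w^2$. There is a set $\mathcal T$ of at most $Cp^2wL$ positive numbers with the following property. For each $S\in\mathcal S(F,s,w)$ and $f\in S_1$, there are a scale $t\in\mathcal T$ and a directed path $\Gamma_f=(e_0,\dots,e_q)$ in $G$, with $e_0\in S^\circ\cup F$ and $e_q=f$, such that:
\begin{enumerate}
\item[(i)] $t\le M\,I(f,S)$. If $F=\varnothing$, also $t\le\beta_f^{-2}$, where $\beta_f$ is the coefficient of $\one_f$ in the projection of $m$ on $V_{A\cup S}$.
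\item[(ii)] $R_i\le M/t$ for all $i$.
\item[(iii)] The clean side branches of $\Gamma_f$ have total conductance at most $Mt$.
\item[(iv)] $\prod h_i\ge1/M$ over any run of consecutive nodes whose side branches are all clean.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $I(f,S_1)\le15s\,I(f,S)$.} This is always the case if $F=\varnothing$.

Let $x$ be a harmonic extension of $m$ in $G\setminus S_1$, so its energy is $\|m_{S_1}\|^2$. Label the endpoints of $f$ so that $J=x_v-x_{v'}\ge0$. Up to sign, $J$ is the coefficient of $\one_f$ in the projection of $m$ on $V_{A\cup S_1}$. Deleting $f$ from $S_1$ increases the squared residual by $J^2I(f,S_1)$, which exceeds $1$ because $f$ is in the core. Hence
\begin{equation}\label{core}
R(v,S_1)+\ell_f+R(v',S_1)<J^2 .
\end{equation}
Let $t$ be the largest power of $2$ not exceeding $J^{-2}$. Then (i) holds.

Keeping the values at the tips, extract a current $a=1/(2J)$ at $v$ and inject it at $v'$. Let $z$ be the resulting potential in $G\setminus S_1$. The difference $z-x$ vanishes on the tips, so it is orthogonal to $x$ in energy. Its energy is $a^2(R(v,S_1)+R(v',S_1))\le1/4$ by \eqref{core}. Thus $z$ has energy at most $w$, and \eqref{core} also gives $J/2\le z_v-z_{v'}\le J$.

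Let $\theta$ be the current of $z$, completed by a current $a$ from $v$ to $v'$ across $f$. It is conserved at every internal node. So it is a positive combination of directed paths from tip to tip, each following the direction of $\theta$, and $z$ decreases along these paths. Those that use $f$ have total weight $a$.

\emph{The scale.} Along a path through $f$ from a tip $i$ to a tip $i'$,
\[
m_i-m_{i'}=z_v-z_{v'}+\sum_{e\ne f}\ell_e|\theta_e| .
\]
The weighted average of the last sum over these paths is at most $w/a=2wJ$. So some difference $m_i-m_{i'}$ within one component of $G$ lies in $[J/2,3wJ]$. There are at most $r^2$ positive differences of this kind. Each allows at most $C\log(2w)$ values of $t$, and we put these in $\mathcal T$.

\emph{The path.} Let $\mu_0$ be the value of $m$ on the component of $\T\setminus S^*$ that contains $f$. Either $z_v\ge\mu_0+J/4$ or $z_{v'}\le\mu_0-J/4$. After changing signs and exchanging $v$ and $v'$ if needed, assume the former. Every path of the decomposition through $f$ then starts at a value above $\mu_0$, so it crosses $S^\circ$ before reaching $f$. Some edge $e_0\in S^\circ$ is the last such crossing for paths of total weight at least $a/r$.

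Let $\Gamma_f$ run from $e_0$ to $f$. Write $\theta_i$ for the current on $e_i$, and $y_i=z_{u_i}-\mu_0$. Then $\theta_i\ge a/r$ and $y_i\ge J/4$. The energy bound gives $\sum_{i<q}\ell_{e_i}\le wr^2/a^2=4wr^2J^2$. By \eqref{core} and monotonicity, $R_i\le5wr^2J^2$, which proves (ii).

The tips of a clean side branch all have the value $\mu_0$. If such a branch has conductance $c$ and is attached where $z-\mu_0=y$, it draws a current $cy$ and has energy $cy^2$. Summing over the clean side branches,
\begin{equation}\label{leak}
\sum c\le16w/J^2\le32wt,\qquad\sum cy\le4w/J=8wa .
\end{equation}
This proves (iii).

Now take a run $u_b,\dots,u_{b'}$ as in (iv). Then
\begin{equation}\label{rec}
\theta_{i-1}=\theta_i+c_iy_i\quad(b\le i\le b'),\qquad y_{i-1}=y_i+\ell_{e_{i-1}}\theta_{i-1}\quad(b<i\le b').
\end{equation}
Define $\tilde\theta_{b'}=a/r$, $\tilde\theta_{i-1}=\tilde\theta_i/h_i$ and $\tilde y_i=R_i\tilde\theta_i$. Since $R_{i-1}=\ell_{e_{i-1}}+h_iR_i$, these also satisfy \eqref{rec}. At the end of the run, $\tilde\theta_{b'}\le\theta_{b'}$ and $\tilde y_{b'}\le\frac52wrJ\le10wr\,y_{b'}$. The coefficients in \eqref{rec} are nonnegative, so $\tilde y_i\le10wr\,y_i$ throughout the run. By \eqref{leak},
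\[
\tilde\theta_{b-1}=a/r+\sum c_i\tilde y_i\le a/r+80w^2ra .
\]
Hence $\prod h_i=\tilde\theta_{b'}/\tilde\theta_{b-1}\ge1/(81w^2r^2)$, which proves (iv).

\medskip
\emph{Case 2: $I(f,S_1)>15sI$, where $I=I(f,S)$.} Let $t$ be the largest power of $2$ not exceeding $I$, so that (i) holds. Since $\ell_f<1/(15I)$, one endpoint $v$ of $f$ has $R:=R(v,S)\in[1/(3I),1/I]$. Let $G_v$ be its component in $G\setminus S$.

Some edge $e_0\in F$ has an endpoint $u\in G_v$ within distance $R/4$ of $v$. Otherwise, ground all the endpoints of edges of $F$ that lie in $G_v$. Monotonicity and subadditivity then give
\[
I(f,S_1)\le1/R(v,S_1)\le(1+4s)/R\le15sI,
\]
a contradiction. Let $\Gamma_f$ run from $e_0$ through $u$ and $v$ to $f$. Then $R_i\le R/4+\ell_f+R(v',S)\le1/I$, which proves (ii).

The potential on $G_v$ that equals $1$ at $v$ and $0$ on the tips has energy $1/R$. It is therefore at least $1/2$ at each $u_i$. The clean side branches lie in $G_v$, so their total conductance is at most $4/R\le12I$. This proves (iii). It also gives $\prod h_i\ge\exp(-\sum c_iR_i)\ge e^{-12}$ over a run, which is (iv).

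It remains to count the scales. Let $\ell(v)$ and $\ell(u)$ be the distances from $v$ and $u$ to the nearest tip of $G_v$. We have $\ell(v)/n\le R\le\ell(v)$ and $|\ell(u)-\ell(v)|\le\ell(v)/4$. So $\ell(u)$ determines $t$ up to $C\log n$ choices. There are at most $2s$ choices of $u$, and we claim that each allows at most $s+1$ values of $\ell(u)$.

To see this, list in increasing age the nodes that are the most recent common ancestor of $u$ and a tip in its component of $G$. Because $\ell$ is ultrametric, the distance from $u$ to such a tip depends only on that ancestor and increases along the list. Suppose that the nearest tip of $G_v$ belongs to the $j$th ancestor. Then each of the $j-1$ earlier ancestors is separated from its own tips by an edge of $S$, and these edges are distinct. Thus $j\le s+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{entropy}}
Fix the paths and scales of Lemma~\ref{paths} for every $S\in\mathcal S(F,s,w)$. We encode the core edges by following a random routing of the forest and recording only the departures from it.

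\emph{The skeleton.} The skeleton of $S$ is the union of the paths in $G$ whose first and last edges belong to $S\cup S^\circ$. Call a node \emph{special} if it is an endpoint of an edge of $S\cup S^\circ$, or if it has degree at least $3$ in the skeleton. There are at most $4p$ special nodes. They cut the skeleton into at most $4p$ segments, hence $8p$ directed segments. Each $\Gamma_f$ is a concatenation of directed segments, and its side branches at nonspecial nodes are clean.

\emph{The routing.} For each directed edge of $G$, independently choose a \emph{successor} among the other edges at its head, with probabilities proportional to the conductances of their branches. No successor is chosen if there is no such branch of positive conductance. On any $\Gamma_f$, the successor of $e_{i-1}$ is $e_i$ with probability $h_i$.

Say that the routing \emph{fits} $S$ if every $\Gamma_f$ follows it at all nonspecial nodes. By (iv), each directed segment that is used is followed with probability at least $1/M$. Distinct directed segments involve independent choices. So the routing fits $S$ with probability at least $M^{-8p}$.

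\emph{The code.} Fix a routing that fits $S$. The \emph{ray} of a directed edge consists of that edge and its iterated successors. A \emph{turn} is an edge $e_i$, $i\ge1$, of some $\Gamma_f$ that is not the successor of $e_{i-1}$. Each turn begins a directed segment, so there are at most $8p$ distinct turns.

Consider a turn of $\Gamma_f$, and let $g$ be the preceding turn on $\Gamma_f$, or $e_0$ if there is none. By (ii), the turn begins a side branch of the ray of $g$ with conductance at least $t/M$. List all such side branches in their order along the ray, using a fixed order at each node. Those listed before our turn are side branches of $\Gamma_f$. At most $M^2$ of them are clean, by (iii), and at most $p$ are not. So the turn is determined by $g$, $t$ and a rank at most $2M^2$.

Precedence along directed paths is acyclic in a forest. We can therefore record the turns in an order in which each $g$ is an earlier turn or a directed edge of $S^\circ\cup F$. This leaves at most $10p$ choices of $g$.

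Finally, each $f\in S_1$ lies on the ray of $g$, the last turn of $\Gamma_f$, or $e_0$ if there is none. For a given $\eta\in(0,1)$, record $g$, $t$ and the integer part of
\[
\frac1{\eta t}\sum\min(c_i,t),
\]
where the sum is over the nodes between $g$ and $f$. By (iii), this number is at most $(M+p)/\eta$. Altogether there are at most $(pwL/\eta)^{Cp}$ codes.

\emph{Accuracy.} Suppose that a routing fits $S$ and $S'$ and gives them the same code. Their turns then coincide. Their core edges are matched in pairs $f,f'$ on a common ray, with a common scale $t$. The side branches between $f$ and $f'$ have total conductance less than $\eta t$.

For a suitable sign, $\one_f\pm\one_{f'}$ equals, up to sign and modulo $V_A$, the indicator of the tips of these side branches. Extend this indicator harmonically on those branches and by $0$ elsewhere. This shows that $\En_A(\one_f\pm\one_{f'})\le\eta t$. In a unit vector of $W_S$, the coefficient of $\one_f$ is at most $I(f,S)^{-1/2}\le\sqrt{M/t}$ in absolute value. The same holds for $S'$, so
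\[
\|P_S-P_{S'}\|\le s\sqrt{M\eta}.
\]
If $F=\varnothing$, the second part of (i) also gives $\|P_Sm-P_{S'}P_Sm\|\le s\sqrt\eta$. The identity
\[
m_{S'}-m_S=(P_Sm-P_{S'}P_Sm)-(P_{S'}-P_S)m_S
\]
then yields $\|m_{S'}-m_S\|/\sqrt w\le2s\sqrt{M\eta}$.

\emph{Conclusion.} Take $\eta=\tau^2/(16p^2M)$. Call $S$ and $S'$ close if $\|P_S-P_{S'}\|\le\tau/2$ and, when $F=\varnothing$, also $\|m_S-m_{S'}\|/\sqrt w\le\tau/2$. Take a maximal family with no two members close. Some routing fits a fraction at least $M^{-8p}$ of it, and the members it fits have distinct codes. So the family has at most $(pwL/\tau)^{Cp}$ members. The unit ball of each $W_S$ is covered by $(C/\tau)^s$ balls of radius $\tau/2$, and the lemma follows. \qed

\section{Supporting lemmas and technical proofs}

\subsection{Gaussian suprema}
We use Dudley's entropy bound and Gaussian concentration [Boucheron, Lugosi and Massart (2013), Chapters 5 and 13] in the following form. Let $\mathcal G$ lie in the unit ball and satisfy $\log N(\mathcal G,\tau)\le q\log(b/\tau)$ for $0<\tau\le1$, where $q\ge1$ and $b\ge2$. Let $\zeta$ be centered Gaussian with covariance at most $v$ times the identity. Then, with probability at least $1-e^{-y}$,
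\begin{equation}\label{gauss}
\sup_{g\in\mathcal G}|\langle\zeta,g\rangle|\le\sqrt v\,\big(C\sqrt{q\log b}+\sqrt{2y}\big).
\end{equation}

The next lemma is needed only when $d>0$. Its proof combines Maurey's sampling method [Pisier (1981)] with the packing argument of Dudley (1978).

\begin{lemma}\label{lowdim}
Let $U\subset V_A^\perp$ have dimension at most $d$. Let $\mathcal G$ consist of the projections on $U$ of the unit balls of $V_{A\cup S}\ominus V_A$, over all edge sets with $|S|\le p$. Then $\log N(\mathcal G,\tau)\le Cp\log((d+2)/\tau)$.
\end{lemma}

\begin{proof}
We may assume that $\dim U=d\ge1$. By \eqref{laplace}, the coordinates $g(\pi)=\sqrt{\omega_{ij}}(g_i-g_j)$, indexed by pairs $\pi=(i,j)$, embed $V_A^\perp$ isometrically in a Euclidean space. For an orthonormal basis $(b_l)$ of $U$, put $b(\pi)=\sum_lb_l(\pi)b_l$. The projection of $g$ on $U$ is $\sum_\pi g(\pi)b(\pi)$, and $q(\pi)=\|b(\pi)\|^2/d$ is a probability distribution.

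Draw $N=\lceil32d/\tau^2\rceil$ independent pairs from $q$, and let $\Xi g$ be the average of $g(\pi)b(\pi)/q(\pi)$ over them. For $\|g\|\le1$, this estimates the projection with mean squared error at most $d/N$. So for any $\tau$-separated subset of $\mathcal G$, with one preimage fixed for each point, some sample has error at most $\tau/4$ for half of the points. Their estimates are $\tau/2$-separated and have norm at most $2$.

The clades have at most $4N$ distinct traces on the $2N$ sampled tips, since the traces are nested or disjoint. Hence the estimates lie in a union of at most $(4N)^p$ subspaces of dimension at most $p$. Each contains at most $(9/\tau)^p$ of them. The separated set thus has at most $2(36N/\tau)^p$ points.
\end{proof}

\subsection{Technical proofs for Section~\ref{sec2}}\label{appB2}

\begin{proof}[Proof of Proposition~\ref{main}]
Constants may depend on $(\eps,\kappa)$. Given a $\lambda$-fit $\hat S$, let $A=\hat S\cap S^*$. Choose an admissible $S\subset\hat S\setminus S^*$ with $V_{A\cup S}=V_{\hat S}$. In the notation of Appendix~\ref{appA}, put
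\[
j=|F|,\qquad\En=\|m_S\|^2=\En_{\hat S}(m),\qquad B=r\log(K+1)+\nu .
\]
Note that $k(\hat S)-k\ge s-r$. Let $X$ be the norm of the projection of $\xi$ on $V_{S^*\cup S}\ominus V_A$. This space contains $W_S$ and $m_S$, which are orthogonal. Comparing $\hat S$ with $S^*$, and using $\En_{S^*}(Y)\le\En_A(\xi)$, gives
\begin{equation}\label{basic}
\En+\lambda(k(\hat S)-k)\le1+\|P_S\xi\|^2+2|\langle m_S,\xi\rangle|\le1+\eps'\En+X^2/\eps'
\end{equation}
for every $\eps'\in(0,1]$. If $n$ is bounded, then $X^2\le\|\xi\|^2\le C\nu$ with probability at least $1-e^{-\nu}$, and \eqref{oracle} follows. So we may assume that $n$ is large.

\emph{Step 1: uniform bounds on the noise.} Let $w$ be the smallest power of $2$ that is at least $\En+p$. We claim that with probability at least $1-e^{-\nu}$, for all $A\subset S^*$ and all admissible $S$,
\begin{gather}
X\le\sqrt{2s\log n}+C\sqrt{p\log(d+2)+B},\label{G1}\\
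\|P_S\xi\|\le\sqrt{2j\log n}+H,\qquad|\langle m_{S_1},\xi\rangle|\le\sqrt w\,H,\label{G2}
\end{gather}
where
\[
H^2=C\big\{p\log(pw)+B+\mathbf 1_{\{j>0\}}\,p\log((d+2)\log n)\big\}\ge1 .
\]
Write $\xi=\xi_0+\xi_1$, where $\xi_1$ is the projection on the eigenvectors with eigenvalues above $1$. Then $\xi_0$ has covariance at most the identity. The contribution of $\xi_1$ is controlled by \eqref{gauss} and Lemma~\ref{lowdim}, with $U$ the projection on $V_A^\perp$ of the span of those eigenvectors.

For \eqref{G1}, apply \eqref{gauss} to $\xi_0$ on the unit ball of each space $V_{S^*\cup S}\ominus V_A$, whose dimension is at most $p$. For \eqref{G2}, apply \eqref{gauss} on the sets of Lemma~\ref{entropy}: to $\xi$ itself if $F=\varnothing$, and to $\xi_0$ otherwise. By \eqref{free}, $S\in\mathcal S(F,s,w)$ and $S_1\in\mathcal S(\varnothing,s-j,w)$.

There are at most $(2k)^r$ sets $A$ with a given $r$, and at most $(2n)^j$ sets $F$ of size $j$. For \eqref{G2}, take $y=j\log n+C(p+\log w+B)$. For \eqref{G1}, take $y=s\log n+C(p+B)$. For $\xi_1$, take $y=C(p+B)$. For large $C$, the failure probabilities sum to at most $e^{-\nu}$. This proves the claim.

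\emph{Step 2: the case $s\ge12r/\eps$.} If $s=0$, then $\hat S=S^*$ and there is nothing to prove. Otherwise $p\le4s$. Since $d\le n^c$, for small $c$ the bound \eqref{G1} gives $X^2\le(2+\eps/2)s\log n+CB$. By \eqref{basic} with $\eps'=1$,
\[
(2+3\eps/4)s\log n\le\lambda(s-r)\le1+X^2 .
\]
Hence $s\log n\le CB$ and $X^2\le CB$. Now \eqref{basic} with $\eps'=\eps$ gives \eqref{oracle}.

\emph{Step 3: the case $s<12r/\eps$.} Here $1\le r\le2k$ and $p\le Cr$, so $p\log(p(K+1))\le CB$. We use the inequality $p\log z\le\eta z+p\log(p/\eta)$ with $z=w$ and with $z=\log n$. Since $w\le2(\En+p)$ and $d\le(K+1)\log^4n$, we obtain, for every $\eta>0$,
\begin{equation}\label{H}
H^2\le\eta(\En+j\log n)+C_\eta B .
\end{equation}
Compare $\hat S$ with the configuration induced by $A\cup S_1$, which has $j$ fewer shifts. This gives $\lambda j\le1+\|(P_S-P_{S_1})Y\|^2$. By \eqref{free} and \eqref{G2},
\[
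\sqrt{\lambda j}\le1+\sqrt j+\sqrt{2j\log n}+H .
\]
As $\lambda\ge(2+\eps)\log n$ and $n$ is large, it follows that $j\log n\le CH^2$. So $\|P_S\xi\|\le CH$, and for small $\eta$, \eqref{H} gives $H^2\le2\eta\En+C_\eta B$. By \eqref{free} and \eqref{G2} again,
\[
|\langle m_S,\xi\rangle|\le\sqrt w\,H+\sqrt j\,\|P_S\xi\|\le\sqrt w\,H+CH^2 .
\]
The middle term of \eqref{basic} is therefore at most $\eps w/4+CH^2$, with $C$ independent of $\eta$. For $\eta$ small enough, this is at most $\eps\En+C_\eta B$, which proves \eqref{oracle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(a) The number $N$ of tips that are not alone in their regime is at least $n/2-1$. For each such tip $i$, let $u_i$ be the normalized projection of its indicator on $V_{S^*}^\perp$. By \eqref{laplace}, $\langle u_i,u_j\rangle\le0$ for $i\ne j$. Put $m_i=m+au_i$, where $a^2=(2-\eps)\log n$.

We apply the truncated second moment method [Ingster and Suslina (2003)]. Under $m$, the likelihood ratio of $m_i$ is $L_i=\exp(a\langle\xi,u_i\rangle-a^2/2)$. Let $b=\sqrt{2\log n}$ and $\tilde L_i=L_i\mathbf 1_{\{\langle\xi,u_i\rangle\le b\}}$. Then
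\[
\Ef\tilde L_i\to1,\qquad\Ef\tilde L_i^2\le e^{ab-a^2/2}=ne^{-(b-a)^2/2}=o(N),\qquad\Ef\tilde L_i\tilde L_j\le e^{a^2\langle u_i,u_j\rangle}\le1 .
\]
So the average of the $\tilde L_i$ tends to $1$ in $L^2$, and the average of the $L_i$ tends to $1$ in $L^1$. This proves (a).

By Slepian's inequality, also $\max_i\langle\xi,u_i\rangle^2\ge(2-o_P(1))\log n$. Adding the edge above tip $i$ to $S^*$ lowers the residual sum of squares by $\langle\xi,u_i\rangle^2$. So if $\lambda\le(2-\eps)\log n$, then $S^*$ is not a $\lambda$-fit, with probability tending to $1$.

(b) Along a subsequence, $\En_S(m)+|k(S)-k|\log n$ is bounded for some $S\not\supseteq S^*$. Then $k(S)=k$ for large $n$. Let $m'$ be the projection of $m$ on $V_S$.

(c) Attach $n/2$ pairs of sister tips to the root, with $\ell=1$ on the stems and $\ell=\tau\le1/4$ on the terminal edges. Let $\delta^2=\log k$. Let $m_0$ take the values $(\delta,0)$ on each of the first $k$ pairs and $0$ elsewhere. Let $m_i$ be the same, except for the values $(0,-\delta)$ on pair $i$. The configuration $S_i$ of $m_i$ consists of the edges above its $k$ nonzero tips, and $\|m_i-m_0\|^2\le\log k$.

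A configuration that fails to split one of the first $k$ pairs has energy at least $\delta^2/(2\tau)$. All others have at least $k$ shifts. So $\Dd\to\infty$ as $\tau\to0$, and for small $\tau$ it suffices to bound the ratio in $\Dl$ for the latter.

Let $S$ be one of them, with $r=|S_i\setminus S|\ge1$. Then $r$ nonzero tips remain connected to the root. If $b$ of the unshifted pairs are wholly disconnected from the root, then $k(S)\ge k+b$. If the root value is at most $\delta/2$ in absolute value, the energy is at least $r\delta^2/5$. Otherwise it is at least $(k-b)\delta^2/5$. In both cases $\En_S(m_i)+b\log n\ge r\delta^2/5$, so $\Dl\ge\frac15\log k$.

Finally, let $L_i$ be the likelihood ratio of $m_i$ to $m_0$. Under $m_i$, $\log L_i$ is $N(v/2,v)$ with $v\le\log k$. Since the $S_i$ are distinct,
\[
\frac1k\sum_{i=1}^k\Pf_i(\hat S=S_i)\le\max_i\Pf_i(L_i>k^{3/4})+k^{-1/4}\to0 .\qedhere
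\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
\emph{Upper bound.} A component of $\T\setminus S^*$ without tips is a single node. So each $e\in S^*$ lies on a path of edges of $S^*$ that joins two ports and contains no other port. Removing this path from $S^*$ merges two regimes. Placing their whole difference on $e$ gives an energy at most $D^2/\ell_e$.

If $u$ is a port that is not a tip, remove such a path starting at $u$, and cut instead the branch deleted in the definition of $R_u^-$. The result is a different partition into $k+1$ regimes. Giving $u$ and the path the value of the other regime gives an energy at most $D^2/R_u^-$. Since $\rho$ has at most $6k$ terms, the bound follows.

\emph{Lower bound.} Let $S$ be a set of at most $k$ edges with linearly independent $\one_e$, and suppose that $\En=\En_S(m)<\delta^2/(132k^2\rho)$. We must show that $V_S=V_{S^*}$. Let $x$ attain the minimum defining $\En$.

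Let $u$ be a port that is not a tip, and let $\mu_0$ be the value of $m$ on its regime. Sort its branches within its component by conductance, and assign them alternately to two groups. Each group has conductance at least $1/(2R_u^-)\ge1/(2\rho)$. We claim that each group, with $u$ included, has a node within distance $4k\rho$ of $u$ at which $|x-\mu_0|\le\delta/4$.

Suppose not. On the at most $k$ paths from $u$ through the edges of $S$ in the group, set $\chi=(1-\operatorname{dist}(u,\cdot)/(4k\rho))_+$. Extend $\chi$ as a constant on each subtree hanging off these paths or off $u$. Its energy is at most $1/(4\rho)$. The function $\min(\chi,4|x-\mu_0|/\delta)$ equals $1$ at $u$ and $0$ on the tips. It agrees with $\chi$ at both ends of each edge of $S$. Its energy on the group is thus at most $1/(4\rho)+16\En/\delta^2<1/(2\rho)$, a contradiction.

Call the two nodes so obtained the \emph{terminals} of $u$. A port that is a tip is its own terminal. Let $\mathcal N$ be the union of $S^*$ and the paths from ports to their terminals. Its total length is at most $\rho+8k\cdot4k\rho\le33k^2\rho$. So $x$ varies by less than $\delta/2$ on each component of $\mathcal N\setminus S$, and no such component contains terminals of two regimes.

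A component of $\mathcal N$ with terminals of $q$ regimes must therefore contain at least $q-1$ edges of $S$. These components link all $k+1$ regimes together, so $\sum(q-1)\ge k$. As $|S|\le k$, equality holds throughout. Thus $|S|=k$, $S\subset\mathcal N$, and $S$ does not separate the two terminals of any port. Every edge of $\mathcal N\setminus S^*$ lies between the two terminals of a port. Hence $S\subset S^*$ and $V_S=V_{S^*}$.
\end{proof}

\subsection{Technical proofs for Section~\ref{sec3}}\label{appB3}

\begin{proof}[Proof of Theorem~\ref{unknown}]
Choose $\eta\in(0,1)$ with $e^{-11\eta}(2+\eps)\ge2+\eps/2$. For $a\ge0$, let $\ell_e^a=\int_ee^{-2au}du$, with associated norm $\|\cdot\|_a$. We have $|\log(\ell_e^a/\ell_e^{a'})|\le2T|a-a'|$.

Let $\mathcal A$ be the set of nonnegative multiples of $\eta/T$ within $(\Lambda+1)/T$ of $\tilde\alpha$. With probability tending to $1$, it is one of a bounded number of deterministic sets. Each of these lies within $(2\Lambda+1)/T$ of $\alpha$ and contains a fixed grid point $a_0$ with $T|a_0-\alpha|\le\eta$. By a union bound we may treat $\mathcal A$ as deterministic. The norms $\|\cdot\|_a$, $a\in\mathcal A$, are then within constant factors of $\sigma\|\cdot\|$. All the events below have probability tending to $1$.

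\emph{Step 1: a rough fit.} Let $a=\min\mathcal A$. Form $\lfloor n/2\rfloor$ pairs of tips joined by edge-disjoint paths, by letting each node pass at most one unpaired tip to its parent. Let $\tilde\sigma^2$ be the median of the squared differences within pairs, each divided by the $\ell^a$-length of its path. The differences are independent, and all but $2k$ are centered. So $\tilde\sigma^2$ is within a constant factor of $\sigma^2$.

Compute a $(\log^2n)$-fit $\tilde S$ with resistances $\tilde\sigma^2\ell^a$, and let $\tilde m$ be the fitted mean. Comparison with $S^*$ gives
\[
\|\tilde m-m\|_a^2+\tilde\sigma^2k(\tilde S)\log^2n\le2\langle\xi,\tilde m-m\rangle_a+\tilde\sigma^2(k\log^2n+1).
\]
By a union bound, for all configurations $S$ the projection of $\xi$ on $V_S+V_{S^*}$ in this norm has squared length at most $C\sigma^2(k(S)+K)\log n$. It follows that $\|\tilde m-m\|^2\le CK\log^2n$.

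\emph{Step 2: a variance for each candidate.} Let $d=\lceil K\log^3n\rceil$. For $a,a'\in\mathcal A$, consider the covariance operator, in the norm $\|\cdot\|_a$, of noise generated by the resistances $\ell^{a'}$. Let $\Pi_{a,a'}$ be the projection on its $d$ leading eigenvectors. Let $\Sigma_a$ be the true covariance operator in the same norm. Put
\[
\hat v_a=\max_{a'}\frac{\|\Pi_{a,a'}(Y-\tilde m)\|_a^2}{d},\qquad v_a=\max_{a'}\frac{\operatorname{tr}(\Pi_{a,a'}\Sigma_a)}{d}.
\]
All eigenvalues of $\Sigma_a$ are of order $\sigma^2$, and $\|\tilde m-m\|^2=o(d)$. Hence $\hat v_a/v_a\to1$ in probability. Taking $a'=a_0$ shows that $e^{4\eta}v_a$ is at least the $d$th largest eigenvalue of $\Sigma_a$. Also $v_{a_0}\le e^{2\eta}\sigma^2$.

Let $\hat\sigma_a^2$ be the smallest integer power of $e^\eta$ that is at least $e^{5\eta}\hat v_a$. It lies in $[e^{4\eta}v_a,e^{7\eta}v_a]$, so it takes one of at most four deterministic values. For each value, Proposition~\ref{main} applies to the resistances $\hat\sigma_a^2\ell^a$, with this $d$ and a bounded $\kappa$. By a union bound it applies to all of them at once, with $\nu\to\infty$ chosen so that $\nu=o(\min\{\Dl,\log n\})$.

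\emph{Step 3: selection.} Let $\hat S_a$ be a $\lambda$-fit with resistances $\hat\sigma_a^2\ell^a$ and $\lambda=(2+\eps/4)\log n$. The estimator is an $\hat S_a$ with the largest number of shifts.

The energies for these resistances are within constant factors of the true ones. So whenever $k(\hat S_a)\ge k$, inequality \eqref{oracle} implies \eqref{oracle2} for the true energies. For $a=a_0$, we have $\hat\sigma_a^2\ell^a\le e^{11\eta}\ell$, so the detection signal is at least $(2+\eps/2)\log n$. As in the proof of Theorem~\ref{upper}, \eqref{oracle2} then holds for $\hat S_{a_0}$ whatever its number of shifts.

Under our assumptions, \eqref{oracle2} forces a fit to equal $S^*$ for large $n$. Thus $\hat S_{a_0}=S^*$. The selected fit therefore has at least $k$ shifts, so it too equals $S^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pilot}]
By Lemma B.1 of Ho and An\'e (2013), an interval containing $N$ node ages provides at least $N/2$ pairs of tips with disjoint paths and with common ancestors of age in that interval. Let $\phi_t(a)=\int_0^te^{-2au}du$. For $i=1,2$, let $M_i(a)$ be the median of $\log\{(Y_j-Y_{j'})^2/\phi_t(a)\}$ over the pairs $(j,j')$ of interval $i$, where $t$ is the age of their common ancestor.

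At $a=\alpha$, all but $2k$ of the terms in each median are independent copies of $\log(2\sigma^2\chi_1^2)$. So $M_2(\alpha)-M_1(\alpha)=O_P(n^{-1/2})$. The derivative $-\partial_a\log\phi_t(a)$ is twice the mean of the density proportional to $e^{-2au}$ on $[0,t]$. It is continuous, and strictly increasing in $t$. Since $b_1'<b_2$, the difference quotients of $M_2-M_1$ on $[0,\bar\alpha]$ are bounded below by a positive constant. A minimizer $\tilde\alpha$ of $|M_2-M_1|$ on $[0,\bar\alpha]$ therefore satisfies $\tilde\alpha-\alpha=O_P(n^{-1/2})$. The same holds for a minimizer over a grid of mesh $n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algo}]
Let $S$ minimize $\En_S(Y)+\lambda|S|$ over all edge sets, and let $x$ attain $\En_S(Y)$. Then $x$ minimizes $\Psi$, and every component of $\T\setminus S$ contains a tip. Also $|x_u-x_v|\le\sqrt{\lambda\ell_e}$ for $e=uv\notin S$.

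Identify all the tips of $\T\setminus S$ and take a minimum spanning tree for the weights $\ell$. It joins each node $v$ to a tip $i(v)$ by a path of fewer than $n$ edges. Let $\bar\ell_v$ be the largest weight on this path, with $\bar\ell_v=0$ at a tip. By minimality, an edge $e=uv\notin S$ outside the spanning tree has $\ell_e\ge\max(\bar\ell_u,\bar\ell_v)$.

Let $N=\lceil8n^2\sqrt\lambda\rceil$. Working outward from the tips, we choose $\tilde x_v\in Y_{i(v)}+(\sqrt{\bar\ell_v}/N)\mathbb Z$. Let $u$ precede $v$ on its path. If $\bar\ell_v=\bar\ell_u$, round the increment $x_v-x_u$ toward zero and add it to $\tilde x_u$. Otherwise round $x_v$ itself. Then $|\tilde x_v-x_v|\le n\sqrt{\bar\ell_v}/N$.

The cost of an edge whose increment was rounded does not increase, nor does that of an edge of $S$. Every other edge has $\ell_e\ge\max(\bar\ell_u,\bar\ell_v)$. As $z\mapsto\min(z^2,\lambda)$ is $2\sqrt\lambda$-Lipschitz, its cost increases by at most $4n\sqrt\lambda/N$. Hence $\Psi(\tilde x)\le\Psi(x)+1$. All values of $\tilde x$ lie in the set
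\[
\big\{Y_i+z\sqrt{\ell_e}/N:\ i\text{ a tip},\ e\text{ an edge},\ z\in\mathbb Z,\ |z|\le n(N\sqrt\lambda+1)\big\},
\]
which has $O(n^5\lambda)$ elements and is known from the data.

Minimize $\Psi$ over functions with values in this set, by computing for each node and each value the least cost of the subtree below. Let $S'$ be the set of edges at which the minimizer pays $\lambda$. Then $\En_{S'}(Y)+\lambda|S'|\le\Psi(x)+1$, so the configuration induced by $S'$ is a $\lambda$-fit.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
An\'e, C. (2008). Analysis of comparative data with hierarchical autocorrelation. \emph{Ann. Appl. Stat.} \textbf{2} 1078--1102.

An\'e, C., Ho, L. S. T. and Roch, S. (2017). Phase transition on the convergence rate of parameter estimation under an Ornstein--Uhlenbeck diffusion on a tree. \emph{J. Math. Biol.} \textbf{74} 355--385.

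Bastide, P., Mariadassou, M. and Robin, S. (2017). Detection of adaptive shifts on phylogenies by using shifted stochastic processes on a tree. \emph{J. R. Stat. Soc. Ser. B} \textbf{79} 1067--1093.

Blake, A. and Zisserman, A. (1987). \emph{Visual Reconstruction}. MIT Press.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford Univ. Press.

Butler, M. A. and King, A. A. (2004). Phylogenetic comparative analysis: A modeling approach for adaptive evolution. \emph{Amer. Nat.} \textbf{164} 683--695.

Cho, H. and Kirch, C. (2022). Two-stage data segmentation permitting multiscale change points, heavy tails and dependence. \emph{Ann. Inst. Statist. Math.} \textbf{74} 653--684.

Dudley, R. M. (1978). Central limit theorems for empirical measures. \emph{Ann. Probab.} \textbf{6} 899--929.

Guo, Y., Zhu, Z. and Fan, J. (2020). Best subset selection is robust against design dependence. arXiv:2007.01478.

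Hansen, T. F. (1997). Stabilizing selection and the comparative analysis of adaptation. \emph{Evolution} \textbf{51} 1341--1351.

Ho, L. S. T. and An\'e, C. (2013). Asymptotic theory with hierarchical autocorrelation: Ornstein--Uhlenbeck tree models. \emph{Ann. Statist.} \textbf{41} 957--981.

Ho, L. S. T. and An\'e, C. (2014). Intrinsic inference difficulties for trait evolution with Ornstein--Uhlenbeck models. \emph{Methods Ecol. Evol.} \textbf{5} 1133--1146.

Ingram, T. and Mahler, D. L. (2013). SURFACE: Detecting convergent evolution from comparative data by fitting Ornstein--Uhlenbeck models with stepwise Akaike information criterion. \emph{Methods Ecol. Evol.} \textbf{4} 416--425.

Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

Khabbazian, M., Kriebel, R., Rohe, K. and An\'e, C. (2016). Fast and accurate detection of evolutionary shifts in Ornstein--Uhlenbeck models. \emph{Methods Ecol. Evol.} \textbf{7} 811--824.

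Lyons, R. and Peres, Y. (2016). \emph{Probability on Trees and Networks}. Cambridge Univ. Press.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.\ 5. \'Ecole Polytechnique.

Roy, S., Tewari, A. and Zhu, Z. (2023). Understanding best subset selection: A tale of two c(omplex)ities. arXiv:2301.06259.

Sankoff, D. (1975). Minimal mutation trees of sequences. \emph{SIAM J. Appl. Math.} \textbf{28} 35--42.

Uyeda, J. C. and Harmon, L. J. (2014). A novel Bayesian method for inferring and interpreting the dynamics of adaptive landscapes from phylogenetic comparative data. \emph{Syst. Biol.} \textbf{63} 902--918.

Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} \textbf{51} 1586--1610.

Zhang, W., Kenney, T. and Ho, L. S. T. (2024). Evolutionary shift detection with ensemble variable selection. \emph{BMC Ecol. Evol.} \textbf{24} 11.
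\par\endgroup

\end{document}
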